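\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\bI{\mathbf{1}}
\def\tf{\tilde f}
\def\tmu{\tilde\mu}
\def\se{\mathsf{e}}
\def\sh{\mathsf{h}}
\def\eps{\varepsilon}
\def\dto{\xrightarrow{d}}

\begin{document}

\title{Classification of limit laws for chaotic billiards with cusps at flat points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Birkhoff sums for a dispersing billiard with one flat cusp, with no nondegeneracy assumption on the observable. If the H\"older exponent is at least $1/2$, then either the classical central limit theorem holds, or the sums have exactly the same limit laws as an explicit sequence of independent variables. For smooth observables this gives a finite hierarchy of limit laws, whose first member is the $\alpha$-stable law of Jung and Zhang. Every stable law in the hierarchy is approached at a polynomial rate. On any one table, H\"older observables realize all centered stable laws of index in $(\alpha,2)$, and some have no limit law.
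\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\beta>2$ and let $Q$ be the billiard table of \cite{Z,JZ}. It is bounded by dispersing $C^3$ arcs $\Gamma_1,\dots,\Gamma_{n_0}$, $n_0\ge3$, and has exactly one cusp, at $P=\Gamma_1\cap\Gamma_2$. In Cartesian coordinates $(s,z)$ centered at $P$, the walls of the cusp are
\begin{equation}\label{walls}
z=\pm\beta^{-1}s^\beta,\qquad 0\le s\le\epsilon_0,
\end{equation}
where $\epsilon_0\le1$. The curvature vanishes only at $P$, and the ray leaving $P$ along the $s$-axis meets $\Gamma_3$ at a right angle.

Let $\cM$ be the collision space, with coordinates $(r,\varphi)\in\partial Q\times[0,\pi]$. The billiard map $T$ is ergodic for the measure $d\mu=(2|\partial Q|)^{-1}\sin\varphi\,dr\,d\varphi$. For $0<\gamma\le1$, let $\cH_\gamma$ be the class of real functions that are $\gamma$-H\"older on each $\Gamma_i\times[0,\pi]$. We write
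$$\cS_nf=\sum_{j=0}^{n-1}f\circ T^j,\qquad \alpha=\frac{\beta}{\beta-1},\qquad c_Q=\frac{2}{\beta|\partial Q|}.$$

On the walls \eqref{walls} we use coordinates $(s,\theta)$, where $\theta$ is the angle between the outgoing velocity and the tangent vector pointing towards $P$. Thus $\theta=\varphi$ on one wall and $\theta=\pi-\varphi$ on the other. Let $\bar f(s,\theta)$ be the average of the values of $f$ on the two walls, and put $\bar f(s,\theta)=\bar f(\epsilon_0,\theta)$ for $s>\epsilon_0$.

Set $\se(x)=e^{ix}-1-ix$. For $1<p<2$ and $I\ne0$, let $W_{p,I}$ be the totally skewed $p$-stable variable with
\begin{align}\label{stable}
\ln\E e^{itW_{p,I}}&=c_Q\int_0^\infty\se(tIx)\,p\,x^{-1-p}\,dx\\
&=-c_Q\Gamma(1-p)\cos\tfrac{\pi p}2\,|It|^p\left(1-i\,\mathrm{sign}(It)\tan\tfrac{\pi p}2\right).\nonumber
\end{align}
Jung and Zhang \cite{JZ} proved that $n^{-1/\alpha}\cS_nf\dto W_{\alpha,I_f}$ for H\"older $f$ of mean zero, provided that
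\begin{equation}\label{If}
I_f:=\frac12\int_0^\pi\bar f(0,\theta)\sin^{1/\alpha}\theta\,d\theta\ne0
\end{equation}
(we normalize the constant as in \cite{JPZ,MV}). Their theorem has since been extended to several cusps \cite{JPZ}, to the Skorokhod $M_1$ and $M_2$ topologies \cite{JPZ,MV,JMPVZ}, and to decorated L\'evy processes \cite{FFMT,CKM}. These results all work on the scale $n^{1/\alpha}$. If $I_f=0$, the sums are negligible on that scale; see the discussion in \cite[Section 3]{NST}, a paper which treats unbounded observables with a pole away from the cusp.

Our goal is to remove the hypothesis \eqref{If} and determine all limit laws. The object that replaces the number $I_f$ is a function, which we call the \emph{cusp transform} of $f$:
\begin{equation}\label{Phi}
\Phi_f(h):=\frac{h^{1-\beta}}2\int_0^\pi\bar f\left(h\sin^{-1/\beta}\theta,\,\theta\right)\sin^{1/\alpha}\theta\,d\theta,\qquad h>0.
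\end{equation}
Let $\sh>0$ be a random variable with $\P(\sh\le u)=\min(1,c_Qu^\beta)$, and put $X=\Phi_f(\sh)$. Since $|X|\le C\sh^{1-\beta}$, this variable is integrable. Let $Z_n$ be the sum of $n$ independent copies of $X-\E X$. By a \emph{normalization} we mean a positive nondecreasing sequence $(b_n)$.

\begin{theorem}[Classification of limit laws]\label{thm:1}
Let $f\in\cH_\gamma$ and $\mu(f)=0$. In (a) and (b) assume $\gamma>1-\alpha/2$, which holds whenever $\gamma\ge1/2$.
\begin{itemize}
\item[(a)] If $\int_0^1\Phi_f(h)^2h^{\beta-1}dh<\infty$, then $n^{-1/2}\cS_nf\dto N(0,\sigma^2)$ for some $\sigma\ge0$. Moreover, $\sigma=0$ if and only if $f=u\circ T-u$ for a measurable $u$.
\item[(b)] If $\int_0^1\Phi_f(h)^2h^{\beta-1}dh=\infty$, then for every normalization $(b_n)$ and every random variable $W$,
\begin{equation}\label{equiv}
\frac{\cS_nf}{b_n}\dto W\quad\Longleftrightarrow\quad\frac{Z_n}{b_n}\dto W.
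\end{equation}
\item[(c)] For arbitrary $\gamma>0$, \eqref{equiv} holds for every normalization with $b_n\ge n^c$ for some $c>\max\{1/2,(1-\gamma)/\alpha\}$.
\end{itemize}
\end{theorem}

For smooth observables, finitely many integrals decide the outcome. Put $K=\lfloor\beta/2\rfloor$ and
$$I_f^{(k)}:=\frac1{2\,k!}\int_0^\pi\partial_s^k\bar f(0,\theta)\sin^{1/\alpha_k}\theta\,d\theta,\qquad\alpha_k:=\frac\beta{\beta-1-k},\qquad0\le k<K.$$
Then $I_f^{(0)}=I_f$ and $\alpha=\alpha_0<\alpha_1<\dots<\alpha_{K-1}\le2$.

\begin{theorem}[Hierarchy for smooth observables]\label{thm:2}
Let $f$ be $C^K$ on each $\Gamma_i\times[0,\pi]$, with $\mu(f)=0$. If all the $I_f^{(k)}$ vanish, the conclusion of Theorem \ref{thm:1}(a) holds. Otherwise let $I=I_f^{(k)}$ be the first that does not vanish. Then
$$\frac{\cS_nf}{n^{1/\alpha_k}}\dto W_{\alpha_k,I}\quad\text{if }\alpha_k<2,\qquad\quad\frac{\cS_nf}{\sqrt{n\ln n}}\dto N(0,c_QI^2)\quad\text{if }\alpha_k=2.$$
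\end{theorem}

Every case occurs: take $f=s^k$ near the cusp, $0\le k\le K$. For instance, a single table with $\beta=10$ has stable laws of indices $10/9$, $5/4$, $10/7$ and $5/3$, a Gaussian law on the scale $\sqrt{n\ln n}$, and a Gaussian law on the scale $\sqrt n$.

The next result strengthens the theorem of \cite{JZ} under its own hypotheses as well.

\begin{theorem}[Polynomial rate]\label{thm:3}
Let $\mu(f)=0$. Suppose either that $f\in\cH_\gamma$ for some $\gamma>0$, $I_f\ne0$ and $(p,I)=(\alpha,I_f)$, or that $f$, $k$ and $I$ are as in Theorem \ref{thm:2} and $p=\alpha_k<2$. Then for some $\eps>0$,
$$\sup_{x\in\mathbb R}\left|\mu\big(\cS_nf\le xn^{1/p}\big)-\P(W_{p,I}\le x)\right|=\cO(n^{-\eps}).$$
\end{theorem}

\begin{theorem}[Range of the limit laws]\label{thm:4}
The following hold on every table $Q$, for observables of mean zero.
\begin{itemize}
\item[(a)] If $f\in\cH_\gamma$ with $\gamma>1-\alpha/2$, then any nondegenerate limit of $\cS_nf/b_n$ is either stable of index in $(\alpha,2]$, or totally skewed and $\alpha$-stable.
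\item[(b)] Every centered stable law of index $p\in(\alpha,2)$, with any skewness, is the limit of $n^{-1/p}\cS_nf$ for some H\"older $f$.
\item[(c)] For some H\"older $f$, no normalization gives a nondegenerate limit.
\end{itemize}
\end{theorem}

\noindent{\bf Remark:} If $f(r,\pi-\varphi)=-f(r,\varphi)$, as for the tangential velocity $\cos\varphi$, then $\Phi_f\equiv0$. So observables in $\cH_{1/2}$ that are odd under time reversal obey the classical central limit theorem, however flat the cusp is. We do not claim that the threshold $1-\alpha/2$ or the exponent $\eps$ is optimal, and we do not treat several cusps or convergence of paths.

\medskip
Several earlier works serve as models. Gou\"ezel \cite{G10} proved a dichotomy like Theorem \ref{thm:1} for Gibbs--Markov maps, where the independent variables are copies of the observable itself. Classical central limit theorems in degenerate cases are known for intermittent maps \cite{G04}, the stadium \cite{BG} and ordinary cusps \cite{BCD}. Our proof uses the spectral method of \cite{AD} on a Young tower, as in \cite{BG}, and treats a remainder by martingales, as in \cite{MV}.

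There are two main new steps. The first describes the sum of $f$ over a series of $N$ collisions in the cusp. In \cite{JZ} this sum is approximated by a multiple of $N$, with error $\cO(N^{1-\gamma/(\beta-1)})$. That bound is square integrable only if $\gamma>\beta/2-1$, hence never if $\beta\ge4$. We approximate the sum by $\Phi_f(h)$, where $h$ is the depth of the series, with error $\cO(N^{1-\gamma}\ln N)$, and we compute the law of $h$ exactly. The second step carries characteristic functions through the tower without any assumption of regular variation. It uses an estimate of Zhang \cite{Z} on successive long returns.

Section \ref{sec:prelim} lists the results we quote and states the estimate for series in the cusp. Section \ref{sec:return} deals with functions of the return time, and Section \ref{sec:induced} with general induced functions. The theorems are proved in Section \ref{sec:main}. The geometric computation, which does not depend on the other sections, is in Section \ref{sec:cusp}. Constants $C$ may depend on $Q$ and $f$, and may vary from line to line.

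\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the induced map}

Let $M$ be the set of collisions on $\Gamma_3\cup\dots\cup\Gamma_{n_0}$. (Some authors add to $M$ the series of at most $K_0$ collisions on $\Gamma_1\cup\Gamma_2$. This changes nothing below.) Let $\cR$ be the first return time to $M$, and let $F=T^{\cR}$ and $\tmu=\mu(\,\cdot\mid M)$. The induced function is $\tf=\sum_{j<\cR}f\circ T^j$. By Kac's formula, $\tmu(\tf)=\mu(f)/\mu(M)$.

The \emph{depth} $h(x)$ of $x\in M$ is the least $s$-coordinate of a collision $T^jx$, $0<j<\cR(x)$, on the walls \eqref{walls}. If there is no such collision, we put $h(x)=\infty$.

\begin{lemma}[Estimates on cells, \cite{Z,JZ}]\label{known}\
\begin{itemize}
\item[(1)] For each $u>0$, $\cR$ is bounded on $\{h>u\}$.
\item[(2)] For $f\in\cH_\gamma$ there is $\kappa>0$ such that $|\tf(x)-\tf(x')|\le CN^2d(x,x')^\kappa$ whenever $x,x'\in\{\cR=N\}$ lie in the same domain of continuity of $F$.
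\item[(3)] There is $a>0$ such that, for every $b\ge1$, $N\ge1$ and $1\le|k|\le b\ln N$,
$$\tmu(\cR=N,\ \cR\circ F^k\ge N)\le C_bN^{-a}\,\tmu(\cR=N).$$
\end{itemize}
\end{lemma}

Items (1) and (2) are weak forms of \cite[Lemmas 2.1(2) and 2.4]{JZ}. For $k>0$, item (3) follows from \cite[Lemma 15]{Z}. That lemma says that for large $N$, outside a subset of the $N$th cell of relative measure at most $N^{-a}$, the next $b\ln N$ iterates lie in cells of index less than $N^{1-1/(2\beta)}$. For $k<0$ we use the time reversal $\iota(r,\varphi)=(r,\pi-\varphi)$. It preserves $\tmu$ and satisfies $\cR\circ F^k\circ\iota=\cR\circ F^{-k-1}$, so $(\cR,\cR\circ F^k)$ and $(\cR,\cR\circ F^{-k})$ have the same law.

\subsection{Induced functions and the depth}

The following lemma is proved in Section \ref{sec:cusp}.

\begin{lemma}[Depth of a corner series]\label{depth}
For all sufficiently small $h_0>0$:
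\begin{itemize}
\item[(1)] $\mu(x\in M:h(x)\le u)=c_Qu^\beta$ for $0<u\le h_0$.
\item[(2)] If $f\in\cH_\gamma$ and $h=h(x)\le h_0$, then
$$|\tf(x)-\Phi_f(h)|\le Ch^{-(\beta-1)(1-\gamma)}\ln(1/h).$$
\end{itemize}
\end{lemma}

Taking $f=1$ and $\gamma=1$ gives $\cR=I_1h^{1-\beta}+\cO(\ln(1/h))$, where $I_1=\frac12\int_0^\pi\sin^{1/\alpha}\theta\,d\theta$. In particular, $\cR$ has finite moments of every order less than $\alpha$.

Fix a small $h_0$, and $f\in\cH_\gamma$ with $\mu(f)=0$. Define
$$\hat\Phi:=\Phi_f(h)\bI_{\{h\le h_0\}},\qquad g(N):=\Phi_f(h_N),\qquad h_N:=(I_1/N)^{1/(\beta-1)}\quad(N\ge1).$$
From \eqref{Phi} we have $|g(N)|\le CN$ and
$$|\Phi_f(h)-\Phi_f(h')|\le C|h^{1-\beta}-h'^{\,1-\beta}|+Ch^{1-\beta}|h-h'|^\gamma.$$
On $\{h\le h_0\}$ we have $|h^{1-\beta}-h_{\cR}^{1-\beta}|\le C\ln\cR$, and so $|h-h_{\cR}|\le C\cR^{-1}\ln\cR$. Together with Lemmas \ref{depth}(2) and \ref{known}(1), this gives
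\begin{equation}\label{approx}
|\tf-g(\cR)|+|\hat\Phi-g(\cR)|\le C\cR^{1-\gamma}\ln(2\cR)\quad\text{on }M.
\end{equation}
Call $q$ \emph{admissible} if $1<q\le2$ and $q(1-\gamma)<\alpha$. The right side of \eqref{approx} then lies in $L^q(\tmu)$. Note that $q=2$ is admissible exactly when $\gamma>1-\alpha/2$.

\subsection{The Young tower}

By \cite{Z}, following the scheme of \cite{CZ}, the map $F$ is modelled by a Young tower \cite{Y} with exponential tails; see also \cite[Sections 2 and 8]{MV}. We state this in terms of the natural extension of the base map.

\begin{proposition}[Tower structure, \cite{Y,Z}]\label{tower}
There are an ergodic two-sided shift $(Y,G,\P)$ with coordinates $(\xi_k)_{k\in\mathbb Z}$ in a countable alphabet, maps $\Pi:Y\to M$ and $\tau:Y\to\mathbb N$ with $\Pi\circ G=F^\tau\circ\Pi$, and $\vartheta\in(0,1)$, with the following properties.
\begin{itemize}
\item[(1)] $\P(\tau>k)\le C\vartheta^k$. For $u\ge0$ on $M$, the function $u^Y:=\sum_{j<\tau}u\circ F^j\circ\Pi$ satisfies $\E u^Y=\bar\tau\,\tmu(u)$, where $\bar\tau=\E\tau$.
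\item[(2)] The shift on $(\xi_k)_{k\ge0}$ is a Gibbs--Markov map with full branches. The functions $\tau$ and $\cR_j:=\cR\circ F^j\circ\Pi$, $0\le j<\tau$, depend only on $\xi_0$.
\item[(3)] If $\xi_i(y)=\xi_i(y')$ for $|i|\le k$, and $0\le j<\tau(y)$, then $F^j\Pi y$ and $F^j\Pi y'$ lie in the same domain of continuity of $F$, at distance at most $C\vartheta^k$.
\end{itemize}
\end{proposition}

We need three standard facts about such Gibbs--Markov maps \cite{AD}. The transfer operator $\cL$, with $\cL1=1$, has a spectral gap on the Lipschitz functions of $(\xi_k)_{k\ge0}$. In the Lipschitz norm, $\|\cL(uv)\|\le C\,\E|u|\,\|v\|$ when $u$ depends only on $\xi_0$. Finally, with $\cF_i^j=\sigma(\xi_i,\dots,\xi_j)$,
\begin{equation}\label{mix}
|\P(B\cap B')-\P(B)\P(B')|\le C\vartheta^k\P(B)\P(B'),\qquad B\in\cF_{-\infty}^0,\ B'\in\cF_k^\infty,\ k\ge1.
\end{equation}

Since $|u|^Y\le\tau\,((|u|^{q'})^Y)^{1/q'}$ and $\tau$ has all moments, H\"older's inequality shows that
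\begin{equation}\label{moments}
u\in L^{q'}(\tmu)\quad\Longrightarrow\quad|u|^Y\in L^q(\P)\ \text{ for }1\le q<q'.
\end{equation}
We write $\Sigma_kw=\sum_{j<k}w\circ G^j$, $\ell=\cR^Y$ and $\bar\ell=\E\ell=\bar\tau/\mu(M)$. The function $f^Y:=\tf^{\,Y}$ has mean zero, and we split it as
\begin{equation}\label{split}
f^Y=U+V,\qquad U:=g(\cR)^Y-\E\big(g(\cR)^Y\big).
\end{equation}
The term $U$ is integrable and depends only on $\xi_0$.

\section{Preliminary case: functions of the return time}\label{sec:return}

In this section we compute the characteristic function of $\Sigma_kU$.

\subsection{Pairs of excursions in one column}

\begin{lemma}[Off-diagonal terms]\label{pairs}
There are $A\ge1$ and $C>0$ with the following property. Let $0\le m(N)\le\eps N$ for all $N$, and suppose $\|m\|^2:=\tmu(m(\cR)^2)<\infty$. Then for all $\delta\in(0,1]$,
$$\E\sum_{0\le i<j<\tau}m(\cR_i)m(\cR_j)\le C\delta\|m\|^2+C\delta^{-A}\eps^2.$$
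\end{lemma}

\begin{proof}
Write each pair of indices as $\{i,i+k\}$, with $k\ne0$ and $\cR_{i+k}\ge\cR_i$. For each $k$, apply the Cauchy--Schwarz inequality and Proposition \ref{tower}(1). This bounds the left side by
$$\bar\tau^{1/2}\|m\|\sum_{k\ne0}J_k^{1/2},\qquad J_k:=\E\left[\bI_{\{\tau>|k|\}}\big(m(\cR)^2\bI_{\{\cR\circ F^k\ge\cR\}}\big)^Y\right].$$
Choose $b\ge1$ with $e^{2/b}\vartheta^{1/2}<1$, and put $L=\delta^{-2/a}$ and $L_k=Le^{|k|/b}$.

If $N\ge L_k$, then $|k|\le b\ln N$. By Lemma \ref{known}(3), the set $\{\cR\ge L_k\}$ therefore contributes at most $CL_k^{-a}\|m\|^2$ to $J_k$. The set $\{\cR<L_k\}$ contributes at most
$$\eps^2L_k^2\,\E(\tau\bI_{\{\tau>|k|\}})\le C\eps^2L_k^2\vartheta^{|k|/2}.$$
Hence $\sum_kJ_k^{1/2}\le C(\delta\|m\|+L\eps)$. Since $L\eps\|m\|\le\delta\|m\|^2+\delta^{-1}L^2\eps^2$, the lemma holds with $A=1+4/a$.
\end{proof}

\subsection{Characteristic functions}

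We will use the identity
\begin{equation}\label{cocycle}
\se(x+y)=\se(x)+\se(y)+(e^{ix}-1)(e^{iy}-1).
\end{equation}
It has two consequences for an integrable variable $X_1$. First, adding a constant to $X_1$ changes $\E\se(tX_1)$ by $\cO(t^2)$. Second, if $X_2\in L^q$ with $1<q\le2$, then
\begin{equation}\label{perturb}
|\E\se(tX_1+tX_2)-\E\se(tX_1)|\le C|t|^q+C|t|^{q/2}\|e^{itX_1}-1\|_2,
\end{equation}
because $|\se(x)|+|e^{ix}-1|^2\le C|x|^q$. For $X=\Phi_f(\sh)$, define
$$\psi(t):=\E\se(tX),\qquad D(t):=-\mathrm{Re}\,\psi(t)=\tfrac12\E|e^{itX}-1|^2.$$

\begin{proposition}[Comparison of exponents]\label{eigen}
Let $q$ be admissible. For all small $|t|$ there is $\lambda(t)=1+\cO(t)$, with $|\lambda(t)|\le1$, such that for all $k\ge0$ and $\delta\in(0,1]$,
\begin{align}
|\E e^{it\Sigma_kU}-\lambda(t)^k|&\le C|t|,\label{power}\\
|\ln\lambda(t)-\bar\ell\,\psi(t)|&\le C\delta D(t)+C\delta^{-A}|t|^q.\label{compare}
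\end{align}
\end{proposition}

\begin{proof}
The operator $\cL_tv=\cL(e^{itU}v)$ satisfies $\|\cL_t-\cL\|\le C\E|e^{itU}-1|\le C|t|$. By the spectral gap, it has an eigenvalue $\lambda(t)=1+\cO(t)$ whose eigenfunction satisfies $\E v_t=1$ and $\|v_t-1\|_\infty\le C|t|$. As $\cL_t$ does not increase the supremum norm, $|\lambda(t)|\le1$. The identity $\lambda(t)^k=\E(e^{it\Sigma_kU}v_t)$ gives \eqref{power}. For $k=1$ it gives
$$\lambda(t)-1=\E\big((e^{itU}-1)v_t\big)=\E\se(tU)+\cO(t^2).$$
Taking logarithms and removing the centering from $U$, we get
\begin{equation}\label{step1}
\ln\lambda(t)=\E\se\big(t\,g(\cR)^Y\big)+\cO(t^2).
\end{equation}

By Lemma \ref{depth}(1), and since $X$ is bounded on $\{\sh>h_0\}$,
$$\tmu\big(\se(t\hat\Phi)\big)=\frac{\psi(t)}{\mu(M)}+\cO(t^2),\qquad\tmu\big(|e^{it\hat\Phi}-1|^2\big)\le CD(t).$$
By \eqref{approx}, $g(\cR)-\hat\Phi\in L^q(\tmu)$. So \eqref{perturb} yields
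\begin{equation}\label{step2}
\left|\bar\tau\,\tmu\big(\se(tg(\cR))\big)-\bar\ell\,\psi(t)\right|\le C\delta D(t)+C\delta^{-1}|t|^q.
\end{equation}
For the same reason, $m(N):=|e^{itg(N)}-1|$ satisfies $\|m\|^2\le CD(t)+C|t|^q$. Also $m(N)\le C|t|N$.

Finally, iterate \eqref{cocycle} and use Proposition \ref{tower}(1):
$$\left|\E\se\big(t\,g(\cR)^Y\big)-\bar\tau\,\tmu\big(\se(tg(\cR))\big)\right|\le\E\sum_{0\le i<j<\tau}m(\cR_i)m(\cR_j).$$
By Lemma \ref{pairs}, the right side is at most $C\delta D(t)+C\delta^{-A}|t|^q$. Together with \eqref{step1} and \eqref{step2}, this proves \eqref{compare}.
\end{proof}

\section{Intermediate case: induced functions}\label{sec:induced}

We now control the remainder $V$ in \eqref{split}. For $1<q\le2$, call $w\in L^q(\P)$ \emph{$q$-regular} if $\|w-\E(w\mid\cF_{-k}^k)\|_q$ decays exponentially in $k$. The next lemma is Gordin's argument \cite{Gor}.

\begin{lemma}[Martingale approximation]\label{mart}
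Let $w$ be $q$-regular with $\E w=0$. Then $w=\zeta+v\circ G-v$, where $\zeta,v\in L^q$ and $(\zeta\circ G^k)$ is a sequence of martingale differences. Moreover,
\begin{equation}\label{max}
\Big\|\max_{k\le n}|\Sigma_kw|\Big\|_q\le Cn^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\E_j=\E(\,\cdot\mid\cF_{-\infty}^j)$ and $w_k=\E(w\mid\cF_{-k}^k)$. For $k\ge1$, using \eqref{mix} in the first line,
\begin{align*}
\|\E_0(w\circ G^k)\|_q&\le\|w-w_{\lfloor k/2\rfloor}\|_q+C\vartheta^{k/2}\|w\|_1,\\
\|w\circ G^{-k}-\E_0(w\circ G^{-k})\|_q&\le2\|w-w_k\|_q.
\end{align*}
So the series
$$v=\sum_{k\ge1}\big(w\circ G^{-k}-\E_0(w\circ G^{-k})\big)-\sum_{k\ge0}\E_0(w\circ G^k)$$
converges in $L^q$. Then $\zeta:=w-v\circ G+v=\sum_{k\in\mathbb Z}(\E_1-\E_0)(w\circ G^k)$ satisfies $\E_1\zeta=\zeta$ and $\E_0\zeta=0$. Since $q\le2$, Burkholder's inequality gives \eqref{max} for $\zeta$. For the coboundary, use $\E\max_{k\le n}|v\circ G^k|^q\le(n+1)\E|v|^q$.
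\end{proof}

\begin{lemma}[Regularity of the remainder]\label{remainder}
The function $V$ is $q$-regular for every admissible $q$.
\end{lemma}

\begin{proof}
Up to a constant, $V=E^Y$, where $E=\tf-g(\cR)$. Choose $\eta>0$ so small that $\nu:=(1-\gamma+\eta)(1-\eta)+2\eta$ satisfies $q\nu<\alpha$. By \eqref{moments} and \eqref{approx}, both $V$ and $(\cR^\nu)^Y$ lie in $L^q$.

Let $y,y'$ and $j$ be as in Proposition \ref{tower}(3). The return times at $F^j\Pi y$ and $F^j\Pi y'$ agree. Thus \eqref{approx} and Lemma \ref{known}(2) give
$$|E(F^j\Pi y)-E(F^j\Pi y')|\le C\min\big\{\cR_j^{1-\gamma+\eta},\,\cR_j^2\vartheta^{\kappa k}\big\}\le C\cR_j^\nu\vartheta^{\eta\kappa k}.$$
Summing over $j$ and averaging over $y'$, we obtain $|V-\E(V\mid\cF_{-k}^k)|\le C\vartheta^{\eta\kappa k}(\cR^\nu)^Y$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Lifting to the billiard map}

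Give $\Delta=\{(y,i):0\le i<\ell(y)\}$ the probability measure $\bar\ell^{-1}(\P\times\text{counting})$. It is invariant under the tower map, and $x=T^i\Pi y$ has law $\mu$. Define $\cN_n=\cN_n(y,i)\le n$ by $\Sigma_{\cN_n}\ell\le i+n<\Sigma_{\cN_n+1}\ell$. Then
\begin{equation}\label{lap}
|\cS_nf(x)-\Sigma_{\cN_n}f^Y(y)|\le\|f\|_\infty\big(\ell(y)+\ell(G^{\cN_n}y)\big).
\end{equation}
By invariance, both $y$ and $G^{\cN_n}y$ have law $\P':=(\ell/\bar\ell)\P$. In particular, the right side of \eqref{lap} is tight. Put $k_n=\lfloor n/\bar\ell\rfloor$.

\begin{lemma}[Change of time]\label{lift}
Let $b_n\to\infty$, and suppose that
\begin{equation}\label{anscombe}
b_n^{-1}\max_{k\le j_n}|\Sigma_kf^Y|\to0\ \text{ in probability whenever }j_n=o(n).
\end{equation}
Then $\cS_nf/b_n\dto W$ under $\mu$ if and only if $\Sigma_{k_n}f^Y/b_n\dto W$ under $\P$.
\end{lemma}

\begin{proof}
By the ergodic theorem, there is $j_n=o(n)$ such that $|\cN_n-k_n|\le j_n$ with probability tending to one. On that event,
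$$|\Sigma_{\cN_n}f^Y-\Sigma_{k_n}f^Y|\le2\max_{k\le2j_n}|\Sigma_kf^Y|\circ G^{k_n-j_n}.$$
The right side is $o(b_n)$ in $\P$-probability, hence in $\P'$-probability. With \eqref{lap}, this proves the lemma for $\P'$ in place of $\P$.

Now $W_n=\Sigma_{k_n}f^Y/b_n$ satisfies $W_n\circ G-W_n\to0$ in probability. For such sequences, Eagleson's theorem \cite[Theorem 1]{Zw} says that convergence in law under one absolutely continuous probability measure implies it under all of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of (a)]
Here $q=2$ is admissible and $\hat\Phi\in L^2(\tmu)$, so $g(\cR)\in L^2(\tmu)$. Lemma \ref{pairs} with $m=|g|$ shows that $U\in L^2(\P)$. By Lemma \ref{remainder}, $f^Y$ is $2$-regular. Write $f^Y=\zeta+v\circ G-v$ as in Lemma \ref{mart}. By \eqref{max}, condition \eqref{anscombe} holds with $b_n=\sqrt n$. The central limit theorem for stationary ergodic martingale differences, together with Lemma \ref{lift}, gives the convergence, with $\sigma^2=\E\zeta^2/\bar\ell$.

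If $\sigma=0$, then $\Sigma_{\cN_n}f^Y=v(G^{\cN_n}y)-v(y)$. So $(\cS_nf)$ is tight, by \eqref{lap}. By Schmidt's theorem \cite{Sch}, a function with tight Birkhoff sums is a measurable coboundary. The converse is immediate.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
In case (b) take $q=2$. In case (c) take an admissible $q$ with $1/q<c$. Assume that one side of \eqref{equiv} holds, and put $B_n=\max(b_n,n^{1/q})$. The characteristic function $\phi$ of $X-\E X$ satisfies
\begin{equation}\label{iid}
\phi(t)=1+\psi(t)+\cO(t^2),\qquad\ln\phi(t)=\psi(t)+\cO(t^2).
\end{equation}

\emph{Step 1: there is $t_0>0$ such that, for large $n$,}
\begin{equation}\label{apriori}
\sup_{|t|\le t_0}n|\psi(t/B_n)|\le C.
\end{equation}
Suppose first that $\cS_nf/b_n$ converges, and let $l=\lfloor n/(2\bar\ell)\rfloor$. On the event $\Sigma_l\ell\le n$, the sums $\Sigma_kf^Y$, $1\le k\le l$, are values of $\cS_jf\circ\Pi$ at distinct times $j\le n$. Since $\Pi_*\P\le\bar\ell\mu$ and $b_j\le B_n$, for every $x>0$ we have
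$$\frac1l\sum_{k=1}^l\P(|\Sigma_kf^Y|>xB_n)\le\P(\Sigma_l\ell>n)+\frac{\bar\ell n}l\sup_j\mu(|\cS_jf|>xb_j).$$
The first term on the right tends to zero as $n\to\infty$, and the second as $x\to\infty$. Also $\P(|\Sigma_kV|>xB_n)\le Cx^{-q}$ for $k\le l$, by Lemmas \ref{mart} and \ref{remainder}. So the laws of $\Sigma_kU/B_n$, averaged over $1\le k\le l$, form a tight sequence, and their characteristic functions are equicontinuous. By \eqref{power}, there is $t_0>0$ such that for $|t|\le t_0$ and large $n$,
$$\frac12\le\Big|\frac1l\sum_{k=1}^l\lambda(t/B_n)^k\Big|\le\frac2{l\,|1-\lambda(t/B_n)|}.$$
Hence $n|\ln\lambda(t/B_n)|\le C$. Since $D\le|\psi|$, \eqref{compare} with a small fixed $\delta$ gives $|\psi(t)|\le C|\ln\lambda(t)|+C|t|^q$. As $B_n^q\ge n$, this proves \eqref{apriori}.

If instead $Z_n/b_n$ converges, the family $\{Z_k/B_n:k\le n\}$ is tight. The same geometric sum, with $\phi$ in place of $\lambda$, gives $n|1-\phi(t/B_n)|\le C$. Then \eqref{apriori} follows from \eqref{iid}.

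\emph{Step 2: $n^{1/q}=o(b_n)$, so that $B_n=b_n$ for large $n$.}
In case (c) this holds by the choice of $q$. In case (b) we have $\E X^2=\infty$, so $D(t)/t^2\to\infty$ as $t\to0$ by Fatou's lemma. Since $nD(t_0/B_n)$ is bounded, $n/B_n^2\to0$.

\emph{Step 3: comparison of characteristic functions.}
Since $D(2t)\le4D(t)$, the sequence $nD(t/b_n)$ is bounded for every real $t$. Apply \eqref{compare} at $t/b_n$, multiply by $n$, and let $n\to\infty$ and then $\delta\to0$. This gives
$$n\ln\lambda(t/b_n)-\bar\ell\,n\psi(t/b_n)\to0.$$
By \eqref{power}, \eqref{iid} and Step 2, it follows that
$$\E e^{it\Sigma_{k_n}U/b_n}-\E e^{itZ_n/b_n}\to0\quad\text{for every }t.$$
Also $\max_{k\le n}|\Sigma_kV|/b_n\to0$ in probability, by \eqref{max}. By L\'evy's continuity theorem, $\Sigma_{k_n}f^Y/b_n\dto W$ if and only if $Z_n/b_n\dto W$.

\emph{Step 4: condition \eqref{anscombe}.}
It is enough to check it for $U$. By \eqref{apriori} and \eqref{compare}, $n|1-\lambda(t/b_n)|\le C$ for $|t|\le t_0$. If $j_n=o(n)$, then \eqref{power} shows that $\E e^{it\Sigma_kU/b_n}\to1$, uniformly in $k\le j_n$ and $|t|\le t_0$. Therefore, for each $\eps>0$,
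$$p_n:=\max_{k\le j_n}\P(|\Sigma_kU|>\eps b_n)\to0.$$
Let $\Omega_k\in\cF_0^{k-1}$ be the event that $k$ is the first index with $|\Sigma_kU|>2\eps b_n$. By \eqref{mix},
$$\sum_{k\le j_n}\P(\Omega_k)\le p_n+\sum_{k\le j_n}\P\big(\Omega_k\cap\{|\Sigma_{j_n-k}U|\circ G^k>\eps b_n\}\big)\le Cp_n.$$
This proves \eqref{anscombe}. Lemma \ref{lift} and Step 3 now give the other side of \eqref{equiv}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Arclength on the walls is a $C^K$ function of $s$. So, uniformly in $\theta$ and $s\ge0$,
$$\bar f(s,\theta)=\sum_{k<K}\frac{s^k}{k!}\partial_s^k\bar f(0,\theta)+\cO(s^K).$$
Substitute this in \eqref{Phi}. Since $K<\beta-1$, all the powers of $\sin\theta$ that appear are positive, and
\begin{equation}\label{taylor}
\Phi_f(h)=\sum_{k<K}I_f^{(k)}h^{-\beta/\alpha_k}+\cO(h^{K+1-\beta}).
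\end{equation}
The error term is square integrable near $0$ against $h^{\beta-1}dh$, because $2(K+1)>\beta$. If all the coefficients vanish, Theorem \ref{thm:1}(a) applies.

Otherwise $x^{\alpha_k}\P(|X|>x)\to c_Q|I|^{\alpha_k}$, and the large values of $X$ have the sign of $I$. The stated limits then hold for $Z_n$ by the classical theory \cite[Section XVII.5]{Fe}. Theorem \ref{thm:1}(b) transfers them to $\cS_nf$.
\end{proof}

For any $f\in\cH_\gamma$, the same substitution gives
\begin{equation}\label{first}
\Phi_f(h)=h^{-\beta/\alpha}\big(I_f+\cO(h^\gamma)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \eqref{first} or \eqref{taylor}, there is an admissible $q>p$ with $X-I\sh^{-\beta/p}\in L^q$. Let $\psi_*$ denote the exponent \eqref{stable}. For large $x$ we have exactly $\P(\sh^{-\beta/p}>x)=c_Qx^{-p}$, so $\E\se(tI\sh^{-\beta/p})=\psi_*(t)+\cO(t^2)$. By \eqref{perturb}, $\psi(t)=\psi_*(t)+\cO(|t|^{(p+q)/2})$ as $t\to0$.

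Put $\eta=(q-p)/(A+1)$ and take $\delta=|t|^\eta$ in \eqref{compare}. This gives $\ln\lambda(t)=\bar\ell\psi_*(t)+\cO(|t|^{p+\eta})$. By \eqref{power}, when $|t|n^{-1/p}$ is small,
$$\left|\E e^{itn^{-1/p}\Sigma_{k_n}U}-e^{\psi_*(t)}\right|\le C\left(|t|n^{-1/p}+|t|^pn^{-1}+|t|^{p+\eta}n^{-\eta/p}\right).$$
The stable law has a bounded density. Apply Esseen's smoothing inequality \cite[Section XVI.3]{Fe} on $|t|\le n^{\eps}$, with $\eps$ small. It shows that the Kolmogorov distance between $n^{-1/p}\Sigma_{k_n}U$ and $W_{p,I}$ is polynomially small under $\P$.

Fix $c\in(1/\alpha,1)$ and put $j=\lfloor n^c\rfloor$. Since $\ell$ depends only on $\xi_0$, \eqref{mix} shows that $\P'$ and $\P$ differ by $\cO(\vartheta^j)$ on $\cF_j^\infty$. So the same conclusion holds for $n^{-1/p}(\Sigma_{k_n}U)\circ G^j$ under $\P'$.

It remains to compare this variable with $\cS_nf$ on $\Delta$. Call a sequence of events \emph{rare} if its probability is polynomially small. By \eqref{moments}, $\ell$ has all moments of order less than $\alpha$, and $U$ has all moments of order less than $p$. By H\"older's inequality, an event that is rare for $\P$ is rare for $\P'$. If $\eps$ is small, then Markov's inequality and \eqref{max} show that each of the following bounds fails only on a rare event:
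\begin{gather*}
\ell(y)+\ell(G^{\cN_n}y)\le n^{1/3},\qquad\max_{k\le n}|\Sigma_k(\ell-\bar\ell)|\le j/2,\\
\max_{k\le n}|\Sigma_kV|\le n^{1/p-\eps},\qquad\max_{k\le2j}|\Sigma_kU|\circ G^{i}\le n^{1/p-\eps}\quad(i=0,\ k_n-j).
\end{gather*}
Here the second bound uses $c>1/\alpha$, the third uses $q>p$, and the fourth uses $c<1$. For large $n$, the first two imply $|\cN_n-k_n|\le j$. Since $(\Sigma_{k_n}U)\circ G^j=\Sigma_{k_n+j}U-\Sigma_jU$, \eqref{lap} then gives
$$|\cS_nf-(\Sigma_{k_n}U)\circ G^j|\le Cn^{1/p-\eps}.$$
Using the bounded density of $W_{p,I}$ once more completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}

\begin{proof}[Proof of (a)]
By Theorem \ref{thm:1}, a nondegenerate limit is either Gaussian or a stable law whose domain of attraction contains $X$. If $I_f\ne0$, then by \eqref{first} this law is totally skewed of index $\alpha$. If $I_f=0$, then \eqref{first} shows that $X$ has a moment of order greater than $\alpha$, so the index exceeds $\alpha$.
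\end{proof}

\begin{proof}[Proof of (b) and (c)]
Given $p\in(\alpha,2)$, put $\nu=\beta/\alpha-\beta/p$, which ranges over $(0,\beta/2-1)$. Let $u$ be a bounded function on $(0,1]$ with $|u'(h)|\le C(1+|\ln h|)/h$. Let $\chi$ be smooth, with compact support in $(0,\pi)$ and $\frac12\int_0^\pi\chi(\theta)\sin^{1/\alpha}\theta\,d\theta=1$. On both walls \eqref{walls} set
$$f(s,\theta)=\chi(\theta)H^\nu u(H),\qquad H=s\sin^{1/\beta}\theta.$$
Extend $f$ to the rest of $\cM$ as a Lipschitz function, so that $\mu(f)=0$. Then $f\in\cH_\gamma$ for all $\gamma<\min(\nu,1)$, and
$$\Phi_f(h)=h^{-\beta/p}u(h)\quad\text{for small }h.$$

For (b), take $u(h)=v(\ln^2h)$, with $v$ smooth and $1$-periodic. The substitution $\sh^\beta=yx^{-p}$ gives, for large $x$,
$$x^p\,\P(\pm X>x)=c_Q\,\mathrm{Leb}\left\{y>0:\ y<v_\pm\big(\beta^{-2}(\ln y-p\ln x)^2\big)^p\right\},$$
where $v_\pm$ are the positive and negative parts of $v$. As $x\to\infty$, the argument of $v_\pm$ becomes equidistributed modulo $1$ on every bounded interval of $y$. This follows from the Riemann--Lebesgue lemma in the variable $\ln y$. So the right side tends to $c_Q\int_0^1v_\pm^p$. These two numbers can be prescribed freely, so $n^{-1/p}Z_n$ can be made to converge to any centered $p$-stable law. Since $1-\alpha/p=\nu/(\beta-1)<\min(\nu,1)$, we may take $\gamma>1-\alpha/p$. Then Theorem \ref{thm:1}(c) applies with $b_n=n^{1/p}$.

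For (c), choose $\nu\in(1-\alpha/2,\,\beta/2-1)$, so that Theorem \ref{thm:1}(b) applies. This interval is nonempty because $1-\alpha/2=(\beta/2-1)/(\beta-1)$. Take $u(h)=1+\eps\sin(\ln h)$, with $\eps>0$ so small that $\Phi_f$ is strictly decreasing near $0$. At $x=\Phi_f(h)$, with $h$ small, we have $x^p\P(X>x)=c_Qu(h)^p$. This is a nonconstant periodic function of $\ln x$. Thus the tail of $X$ has order $x^{-p}$, with $p<2$, but is not regularly varying. So $X$ lies in no domain of attraction \cite[Section XVII.5]{Fe}, and \eqref{equiv} gives the claim.
\end{proof}

\section{Proof of Lemma \ref{depth}: the cusp transform}\label{sec:cusp}

The near conservation of $s^\beta\sin\theta$ along a corner series, and the replacement of sums by integrals in the angle, go back to \cite{CM,BCD} for $\beta=2$ and to \cite{Z,JZ} for $\beta>2$. We derive the form that we need from an exact identity. Write $\rho(s)=\arctan s^{\beta-1}\le\pi/4$ for the inclination of the wall.

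At a collision $(s,\theta)$, the incoming and outgoing velocities have $s$-components $-\cos(\theta-\rho)$ and $-\cos(\theta+\rho)$. So, up to a null set, the deepest collision of an excursion satisfies
\begin{equation}\label{turn}
|\theta-\pi/2|<\rho(s).
\end{equation}

\subsection{The outgoing half of a series}

Let $x_0$ be any collision satisfying \eqref{turn}, with $s$-coordinate $h\le h_0$. Let $x_n=T^nx_0=(s_n,\theta_n)$, $0\le n\le L$, be the maximal run of collisions on the walls \eqref{walls}. They alternate between the two walls. Put
$$z_n=s_n^\beta/\beta,\quad\rho_n=\rho(s_n),\quad\omega_n=\pi-\theta_n,\quad\eta_n=\omega_n-\rho_n,\quad\delta_n=\rho_n/\omega_n.$$
The flight leaving $x_n$ makes the angle $\eta_n$ with the positive $s$-axis, measured towards the opposite wall, and $\eta_0<\pi/2$. For $n<L$,
\begin{equation}\label{rec}
\omega_{n+1}=\eta_n-\rho_{n+1}>0,\qquad z_n+z_{n+1}=(s_{n+1}-s_n)\tan\eta_n.
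\end{equation}
Thus $s_n$ increases, and $\omega_n$ decreases in steps $\rho_n+\rho_{n+1}\ge2\rho_0$. In particular $L\le Ch^{1-\beta}$, and $\delta_n<1/2$ for $n<L$. Moreover, $s_{n+1}^{\beta-1}<\tan\eta_n\le2z_{n+1}/(s_{n+1}-s_n)$, so
\begin{equation}\label{ratio}
s_{n+1}\le\frac\beta{\beta-2}\,s_n,\qquad\rho_{n+1}\le C\rho_n.
\end{equation}

Define $\chi_n\in[\rho_n,\rho_{n+1}]$ by $z_{n+1}-z_n=(s_{n+1}-s_n)\tan\chi_n$. With \eqref{rec}, this gives $z_{n+1}/z_n=\sin(\eta_n+\chi_n)/\sin(\eta_n-\chi_n)$. Hence
$$\frac{z_{n+1}\sin\omega_{n+1}}{z_n\sin\omega_n}=\frac{\sin(\eta_n+\chi_n)}{\sin(\eta_n+\rho_n)}\cdot\frac{\sin(\eta_n-\rho_{n+1})}{\sin(\eta_n-\chi_n)}.$$
All four angles on the right lie in $[\omega_{n+1},3\pi/4]$, where $|\cot|\le C/\omega_{n+1}$. So the logarithm of the right side has modulus at most $C(\rho_{n+1}-\rho_n)/\omega_{n+1}$. Sum these bounds, using that $\omega_n$ decreases and that $\ln\sin\omega_0=\cO(\delta_0)$. We obtain
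\begin{equation}\label{adiabatic}
s_n^\beta\sin\omega_n=h^\beta e^{\cO(\delta_n)},\qquad0\le n\le L.
\end{equation}

For $n<L$ we have $\rho_n<\omega_n$, so \eqref{adiabatic} gives $s_n^{2\beta-1}\le Ch^\beta$. By \eqref{ratio}, $s_L\le Ch^{\beta/(2\beta-1)}$, which is less than $\epsilon_0/2$ if $h_0$ is small. The flight leaving $x_L$ therefore reaches $s=2s_L$ without meeting the opposite wall. This forces $\tan\eta_L\le(1+2^\beta)z_L/s_L$, so $-\rho_L<\eta_L\le C\rho_L$. For small $h_0$ this flight is close to the axis and ends on $\Gamma_3$. Also $\omega_L\le C\rho_L$ is small, so $L\ge2$. By \eqref{rec} and \eqref{ratio},
\begin{equation}\label{end}
\rho_0<\omega_{L-1}\le C\rho_{L-1}.
\end{equation}
Since $\delta_n\le(\omega_n-\omega_{n+1})/\omega_n\le\ln(\omega_n/\omega_{n+1})$, we conclude that
\begin{equation}\label{sumdelta}
\sum_{n\le L-2}\delta_n\le\ln\frac{\omega_0}{\omega_{L-1}}\le C\ln(1/h).
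\end{equation}
The time reversal $\iota$ preserves \eqref{turn}, so the same description applies to the collisions before $x_0$.

\subsection{The law of the depth}

\begin{proof}[Proof of Lemma \ref{depth}(1)]
We have seen that each collision satisfying \eqref{turn} with $s\le u\le h_0$ is the unique deepest collision of an excursion from $M$. So the map sending $x\in\{h\le u\}$ to its deepest collision is a bijection onto this set, up to null sets. It is piecewise an iterate of $T$, hence preserves $\mu$. There are two walls, and $dr=ds/\cos\rho$. Therefore
$$\mu(x\in M:h(x)\le u)=\frac2{2|\partial Q|}\int_0^u\frac{2\sin\rho(s)}{\cos\rho(s)}\,ds=\frac2{|\partial Q|}\int_0^us^{\beta-1}ds=c_Qu^\beta.$$
\end{proof}

\subsection{Sums along a series}

\begin{proof}[Proof of Lemma \ref{depth}(2)]
Let $x_0$ be the deepest collision, and put $\hat s(\omega)=h\sin^{-1/\beta}\omega$. For $n\le L-2$, let $J_n=[\omega_{n+1},\omega_n]$. Then $|J_n|=\rho_n+\rho_{n+1}\le C\rho_n$ and $\omega_n/\omega_{n+1}\le1+2\delta_{n+1}\le2$. It follows that $\delta_{n+1}\le C\delta_n$, and that $\sin\omega=e^{\cO(\delta_n)}\sin\omega_n$ on $J_n$.

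By \eqref{adiabatic}, both $s_n$ and $s_{n+1}$ equal $\hat s(\omega)e^{\cO(\delta_n)}$ for $\omega\in J_n$. Since $\rho(s)=s^{\beta-1}e^{\cO(\rho(s)^2)}$, this gives
$$\frac1{2\hat s(\omega)^{\beta-1}}=\frac{1+\cO(\delta_n)}{|J_n|},\qquad\omega\in J_n.$$
The collisions $x_n$ and $x_{n+1}$ lie on different walls, and their coordinates are within $C\delta_n$ of $(\hat s(\omega),\pi-\omega)$. Hence
\begin{equation}\label{trap}
\frac{f(x_n)+f(x_{n+1})}2=\int_{J_n}\frac{\bar f(\hat s(\omega),\pi-\omega)}{2\hat s(\omega)^{\beta-1}}\,d\omega+\cO(\delta_n^\gamma).
\end{equation}

The intervals $J_n$ fill $[\omega_{L-1},\omega_0]$. Replacing this range by $[0,\pi/2]$ changes the integral by $\cO(1)$. Indeed, the integrand is at most $Ch^{1-\beta}$, and $|\omega_0-\pi/2|<h^{\beta-1}$. On $[0,\omega_{L-1}]$, the integrand is at most $C\hat s(\omega_{L-1})^{1-\beta}\le C/\rho_{L-1}$, and \eqref{end} applies.

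By H\"older's inequality and \eqref{sumdelta},
$$\sum_{n\le L-2}\delta_n^\gamma\le L^{1-\gamma}\Big(\sum_{n\le L-2}\delta_n\Big)^\gamma\le Ch^{-(\beta-1)(1-\gamma)}\ln(1/h).$$
Summing \eqref{trap} therefore gives
$$\sum_{n=0}^Lf(x_n)=\int_{\pi/2}^\pi\frac{\bar f(\hat s(\theta),\theta)}{2\hat s(\theta)^{\beta-1}}\,d\theta+\cO\big(h^{-(\beta-1)(1-\gamma)}\ln(1/h)\big).$$
The same formula for $\iota x_0$ and $f\circ\iota$ expresses the incoming half as the integral over $[0,\pi/2]$. The two integrals add up to $\Phi_f(h)$. The two sums add up to $\tf(x)$, apart from the bounded terms $f(x)$ and $f(x_0)$.
\end{proof}

\end{document}
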